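\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Nat}{\mathrm{Nat}}

\begin{document}

\title{A short proof that the axioms for locales are stable under groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Townsend proved that certain axioms, modelled on the category of locales, pass from a category $\cC$ to the category $[G,\cC]$ of actions of any internal group $G$. We give a shorter proof. The group is allowed to act on presheaves, where exponentials exist and carry the conjugation action. One lemma in the style of Yoneda's then shows that a $G$-object is double exponentiable whenever its underlying object is. The axiom on splitting idempotents is stable because order automorphisms preserve meets and joins.

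Given the known slice stability of the axioms, the same proof applies to groupoids.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a group in a category $\cC$ with finite products, and let $[G,\cC]$ be the category of $G$-objects and equivariant maps. Following \cite{T15}, call a property \emph{$G$-stable} if it passes from $\cC$ to $[G,\cC]$. Cartesian closedness is a familiar example, since $G$ acts on function spaces by conjugation.

The category of locales is not cartesian closed. If $\bS$ is the Sierpi\'{n}ski locale then $\bS^X$ is in general only a presheaf, although $\bS^{\bS^X}$ is again a locale \cite{VT04}. This double exponentiability is central to Townsend's axiomatic approach to locale theory (\cite{T05}, \cite{T10}, \cite{T12}). The main theorem of \cite{T15}, Theorem 3.5 there, is that his seven axioms are $G$-stable. Our purpose is to give a simpler proof of that theorem and of the general result on double exponentiability behind it.

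The original proof has two substantial steps. The first concerns double exponentiability \cite[2.1--2.6]{T15}. An action on $S^{S^X}$ is built from the strength of the double exponential monad. Its universal property is then checked using an equalizer obtained from monadicity, a change of base lemma for Frobenius adjunctions, and a calculation with mates. We instead let $G$ act on the intermediate presheaf $S^X$. The usual argument for cartesian closed categories then applies, and all that is left to prove is that one functor is full and faithful (Lemma \ref{dense}). The action on $S$ need not even be trivial.

The second step concerns splitting idempotents \cite[2.7 and 3.2]{T15}. It uses a lemma on retracts of meet semilattices, followed by a calculation showing that a candidate action preserves meets. We need neither, because group elements act on the retract by order automorphisms, and these preserve all meets and joins.

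The ingredients are standard. The conjugation action is classical; see \cite{BLV} for its generalisation to Hopf monads, and \cite[Proposition 6.1]{T26} for a related argument about descent of exponentials that exist in the given category. Lemma \ref{dense} is a case of the fact that a full subcategory containing a dense one is dense \cite[Chapter 5]{K82}, and we prove it directly. The resulting description of natural transformations over $[G,\cC]$ as equivariant ones over $\cC$ is already in \cite{T15}, and our arguments for Axioms 1--3, 5 and 7 are essentially the ones given there.

Sections \ref{prelim} and \ref{axioms} contain the whole proof and assume only elementary category theory. Section \ref{groupoids} treats groupoids.

\section{Categorical preliminaries and the main categorical result}\label{prelim}

Let $\cC$ have finite products and put $\widehat{\cC}=[\cC^{op},\mathbf{Set}]$. We identify each object of $\cC$ with the presheaf that it represents. For objects $S$ and $X$ of $\cC$, the exponential in $\widehat{\cC}$ is given by $S^X(Z)=\cC(Z\times X,S)$. We take $\mathbf{Set}$ large enough for $\cC$ to be small, so that $\widehat{\cC}$ is cartesian closed. This is just a convenience, as the only other exponentials we need will exist by hypothesis.

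\begin{definition}
An object $S$ of $\cC$ is \emph{double exponentiable} if, for each object $X$, the presheaf $S^{S^X}$, that is $Y\mapsto\Nat[S^X,S^Y]$, is representable.
\end{definition}

We calculate with elements. An element of a presheaf $A$ is a member of some $A(Z)$, or equivalently a map $Z\to A$, and the elements in any one formula share the same $Z$. Maps into an exponential are specified by their transposes.

Let $G$ be a group in $\cC$, with identity $e$. A \emph{$G$-presheaf} is a presheaf $A$ with an action $G\times A\to A$, and $\Hom_G$ denotes the set of equivariant maps. By Yoneda's lemma, the $G$-objects of $\cC$ are the $G$-presheaves whose underlying presheaf is representable. If $A$ and $B$ are $G$-presheaves then $G$ acts on $A\times B$ diagonally and on $B^A$ by \emph{conjugation}:
\[
(gu)(a)=g\,u(g^{-1}a).
\]
A map $h:C\times A\to B$ is equivariant when $h(gc,ga)=g\,h(c,a)$, and its transpose is equivariant when $h(gc,a)=g\,h(c,g^{-1}a)$. These conditions are equivalent, so
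\begin{equation}\label{curry}
\Hom_G(C,B^A)\cong\Hom_G(C\times A,B).
\end{equation}

Each $G$-presheaf $A$ determines a presheaf $NA=\Hom_G(-,A)$ on $[G,\cC]$. This defines a product preserving functor
\[
N:[G,\widehat{\cC}\,]\longrightarrow\widehat{[G,\cC]}.
\]
For $G$-objects $S$ and $X$, write $S_G^X=\Hom_G(-\times X,S)$ for their exponential as presheaves on $[G,\cC]$. By (\ref{curry}) we have, naturally in $S$ and $X$,
\begin{equation}\label{nerve}
N(S^X)\cong S_G^X.
\end{equation}

\begin{lemma}\label{dense}
The functor $N$ is full and faithful.
\end{lemma}

\begin{proof}
For an object $Z$ of $\cC$, let $G$ act on $G\times Z$ through the first factor and put $\eta(z)=(e,z)$. Any map $a:Z\to A$ to a $G$-presheaf factors as $\bar a\circ\eta$, where $\bar a(g,z)=g\,a(z)$ is equivariant. So, given $\epsilon:NA\to NB$, a map $\delta$ with $N\delta=\epsilon$ must satisfy
\begin{equation}\label{inverse}
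\delta\circ a=\epsilon(\bar a)\circ\eta.
\end{equation}
This proves faithfulness. For fullness, take (\ref{inverse}) as the definition of $\delta$ on $A(Z)$. It is natural in $Z$, because $\overline{a\circ h}=\bar a\circ(Id_G\times h)$ and $Id_G\times h$ is equivariant.

Suppose that $Z$ carries an action $c:G\times Z\to Z$ for which $a$ is equivariant. Then $\bar a=a\circ c$, and $c$ is a map of $G$-objects, so
\[
\delta\circ a=\epsilon(a\circ c)\circ\eta=\epsilon(a)\circ c\circ\eta=\epsilon(a).
\]
Thus $\epsilon$ is composition with $\delta$. In particular $\delta\circ\bar a=\epsilon(\bar a)$ is equivariant for an arbitrary $a:Z\to A$. This gives $\delta(g\,a(z))=g\,\delta(a(z))$, so $\delta$ is equivariant.
\end{proof}

The main categorical result follows. The case of the trivial action on $S$ is \cite[Proposition 2.5]{T15}.

\begin{proposition}\label{main}
Let $G$ be a group in a category $\cC$ with finite products. If the underlying object of a $G$-object $S$ is double exponentiable in $\cC$, then $S$ is double exponentiable in $[G,\cC]$.
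\end{proposition}

\begin{proof}
For a $G$-object $X$, conjugation makes $S^X$, and then $S^{S^X}$, into a $G$-presheaf. The latter is representable, so it is a $G$-object. Naturally in the $G$-object $Y$,
\[
\Hom_G(Y,S^{S^X})\cong\Hom_G(S^X,S^Y)\cong\Nat[S_G^X,S_G^Y].
\]
The first bijection is (\ref{curry}) used twice, and the second is Lemma \ref{dense} with (\ref{nerve}).
\end{proof}

When $\cC$ and its products are order enriched, natural transformations are ordered pointwise, and the bijection $\cC(Y,S^{S^X})\cong\Nat[S^X,S^Y]$ is required to be an order isomorphism. The proposition holds in this sense too, with $[G,\cC]$ ordered as $\cC$ is. Indeed, the first bijection in the proof is a restriction of the given order isomorphism, and both $\delta\mapsto N\delta$ and its inverse (\ref{inverse}) are monotone. (Nothing changes if one uses poset valued presheaves. Since $a\mapsto\bar a$ is monotone, $\delta$ has monotone components if $\epsilon$ does.)

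We need a little more terminology for an order enriched category $\cC$ with finite limits. A lattice in $\cC$ is \emph{order internal} if its finite joins and meets are left and right adjoint to the diagonals. A \emph{Sierpi\'{n}ski object} is an order internal distributive lattice $\bS$ such that, for each of the two points $0_{\bS},1_{\bS}:1\to\bS$, a map $X\to\bS$ is determined by the subobject of $X$ obtained by pulling back that point. Each poset $\bS^X(Z)=\cC(Z\times X,\bS)$ is then a distributive lattice under the pointwise operations $\sqcup$ and $\sqcap$. Homomorphisms are understood to preserve the relevant constants.

Let $\cC_{\bS}^{op}$ be the full subcategory of $\widehat{\cC}$ on the objects $\bS^X$. When $\bS$ is double exponentiable, this is the opposite of the Kleisli category of the double power monad. Keeping only the join (respectively meet) semilattice homomorphisms gives the opposite of the Kleisli category of the lower (respectively upper) power monad, by the definition of these monads \cite[Section 2]{T15}. We state the axioms directly in terms of $\cC_{\bS}^{op}$.

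\section{The axioms and their stability}\label{axioms}

We take the axioms of \cite{T15} in order. Throughout, $\cC$ satisfies them and $G$ is a group in $\cC$.

\medskip\noindent
{\bf Axiom 1.} \emph{$\cC$ is order enriched, and has finite limits and finite coproducts in the order enriched sense.}

\medskip\noindent
{\bf Axiom 2.} \emph{Every pullback functor $f^*:\cC/Y\to\cC/X$ preserves finite coproducts.}

\medskip\noindent
{\bf Axiom 3.} \emph{There is a Sierpi\'{n}ski object $\bS$ in $\cC$.}

\medskip
The forgetful functor $[G,\cC]\to\cC$ creates finite limits. It also creates finite coproducts, since $G\times(-)$ preserves them by Axiom 2. The order on maps is inherited, so Axiom 1 holds in $[G,\cC]$. So does Axiom 2, because an equivariant map that is invertible in $\cC$ is invertible in $[G,\cC]$.

Give $\bS$ the trivial action. Its lattice operations are equivariant and satisfy the same equations and inequalities as before. Two equivariant maps $X\to\bS$ with the same pullback of $0_{\bS}$, or of $1_{\bS}$, have the same pullback in $\cC$ and so are equal. This is Axiom 3 for $[G,\cC]$.

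\medskip\noindent
{\bf Axiom 4.} \emph{The object $\bS$ is double exponentiable.}

\medskip
This holds in $[G,\cC]$ by Proposition \ref{main}.

The remaining axioms concern $\cC_{\bS}^{op}$. Lemma \ref{dense} and (\ref{nerve}) identify $[G,\cC]_{\bS}^{op}$ with the category of equivariant maps between the presheaves $\bS^X$, where $X$ is a $G$-object and
\[
(gu)(x)=u(g^{-1}x).
\]
Since $N$ preserves products and (\ref{nerve}) is natural in both variables, this identification respects products, the maps $\bS^f$ and the lattice operations. It therefore respects homomorphisms and the order. So it suffices to verify the remaining axioms for equivariant maps in $\widehat{\cC}$.

\medskip\noindent
{\bf Axiom 5.} \emph{Each lattice homomorphism $\bS^X\to\bS^Y$ equals $\bS^f$ for exactly one $f:Y\to X$.}

\medskip
The uniqueness clause says that $\bS^X$ \emph{separates} maps into $X$: if $u(f(y))=u(f'(y))$ for all elements $u$ of $\bS^X$ and $y$ of $Y$, then $f=f'$.

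Let $X$ and $Y$ be $G$-objects. An equivariant lattice homomorphism $\bS^X\to\bS^Y$ is $\bS^f$ for a unique $f$ in $\cC$. Evaluating $\bS^f(g^{-1}u)=g^{-1}\bS^f(u)$ at $y$ gives $u(g\,f(y))=u(f(gy))$. By separation, applied to two maps $G\times Y\to X$, the map $f$ is equivariant. So Axiom 5 holds in $[G,\cC]$.

\medskip\noindent
{\bf Axiom 6.} \emph{(i) Each idempotent join semilattice homomorphism $\delta:\bS^X\to\bS^X$ with $Id\sqsubseteq\delta$ splits, by join semilattice homomorphisms, through some $\bS^W$.}

\emph{(ii) The same holds for meet semilattice homomorphisms, with $\delta\sqsubseteq Id$.}

\begin{lemma}
Axiom 6 holds in $[G,\cC]$.
\end{lemma}

\begin{proof}
Let $X$ be a $G$-object and $\delta$ an equivariant idempotent of either kind. Axiom 6 for $\cC$ gives semilattice homomorphisms $\gamma:\bS^X\to\bS^W$ and $\theta:\bS^W\to\bS^X$ with $\theta\gamma=\delta$ and $\gamma\theta=Id$. Now $\theta$ identifies $\bS^W$ with the fixed points of $\delta$, and these are closed under the action. So $G$ acts on $\bS^W$ by
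\[
g*v=\gamma(g\,\theta(v)),
\]
and $\theta$ is equivariant. So is $\gamma$, because $\theta\gamma$ is equivariant and $\theta$ is monic. It remains to show that $*$ is induced by an action on $W$.

The map $g*(-)$ is monotone and has the monotone inverse $g^{-1}*(-)$, so it preserves finite meets and joins. Hence
\[
\nu:\bS^W\to\bS^{G\times W},\qquad \nu(v)(g,w)=(g^{-1}*v)(w),
\]
is a lattice homomorphism. Axiom 5 gives a map $G\times W\to W$, written $(g,w)\mapsto gw$, such that
\begin{equation}\label{induced}
v(gw)=(g^{-1}*v)(w).
\end{equation}
Then $v(ew)=v(w)$ and $v(g(hw))=(h^{-1}*(g^{-1}*v))(w)=v((gh)w)$. By separation this map is an action, and (\ref{induced}) says that it induces $*$.
\end{proof}

\noindent
{\bf Axiom 7.} \emph{If $j:E\to X$ is the equalizer of $f_1,f_2:X\to Y$, then $\bS^j$ is the coequalizer in $\cC_{\bS}^{op}$ of the two maps}
\[
\bS^X\times\bS^X\times\bS^Y\to\bS^X,\qquad (u,u',v)\mapsto u\sqcap(u'\sqcup\bS^{f_i}(v))\qquad(i=1,2).
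\]

The domain here is isomorphic to $\bS^{X+X+Y}$, by Axioms 1 and 2.

Let $j$ be an equalizer in $[G,\cC]$, and so in $\cC$. Let $Z$ be a $G$-object and $\delta:\bS^X\to\bS^Z$ an equivariant map that coequalizes the displayed pair. Then $\delta=\delta'\bS^j$ for a unique $\delta'$ in $\cC_{\bS}^{op}$. Equivariance of $\delta'$ is the equation
\[
\delta'(g^{-1}v)(z)=\delta'(v)(gz).
\]
Its two sides define maps $\bS^E\to\bS^{G\times Z}$. These agree after precomposition with $\bS^j$, since $\bS^j$ and $\delta$ are equivariant. As $\bS^j$ is an epimorphism in $\cC_{\bS}^{op}$, they are equal. So Axiom 7 holds in $[G,\cC]$. (If the coequalizer is read in the order enriched sense, precomposition with $\bS^j$ must also reflect order, and this is inherited from $\cC$.)

\begin{definition}[\cite{T15}]
A \emph{category of spaces} is a category in which Axioms 1--7 hold.
\end{definition}

We have now verified all seven axioms for $[G,\cC]$, which proves the main theorem.

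\begin{theorem}[Townsend]\label{theorem}
For every category of spaces $\cC$ and every group $G$ in $\cC$, the category $[G,\cC]$ is a category of spaces. Its Sierpi\'{n}ski object is $\bS$ with the trivial action.
\end{theorem}

\section{The extension to groupoids}\label{groupoids}

An extension of Theorem \ref{theorem} to groupoids is outlined in \cite[Section 6]{T15}. It rests on Townsend's slice stability theorem, which we also quote (\cite{T12}, in the form stated in \cite[Proposition 6.2]{T15}): \emph{each slice $\cC/X$ of a category of spaces is a category of spaces, with Sierpi\'{n}ski object $\bS\times X\to X$.} This result was not used above. Once it is granted, only our notation has to change.

\begin{theorem}
For every category of spaces $\cC$ and every groupoid $\bG$ in $\cC$, the category $[\bG,\cC]$ of $\bG$-objects is a category of spaces.
\end{theorem}

\begin{proof}
Let $d_0,d_1:G_1\to G_0$ be the source and target maps. We work over the category of spaces $\cC/G_0$. Its presheaves are the objects of $\widehat{\cC}/G_0$, which we write as families $(A_p)_{p\in G_0}$. Products and exponentials of such families are formed fibrewise; that is, they are preserved by pullback. In an action of $\bG$, an arrow $g:p\to q$ maps $A_p$ to $A_q$. The conjugation formula then maps $(B^A)_p$ to $(B^A)_q$, and (\ref{curry}) follows as before.

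In Sections \ref{prelim} and \ref{axioms}, read $e$ as the appropriate identity arrow, and replace each product $G\times Z$ by
\[
FZ=\{(g,z)\mid g\in G_1,\ z\in Z_{d_0g}\},\qquad\text{with $(g,z)$ lying over $d_1g$.}
\]
This is a pullback in $\cC$, and it is a $\bG$-object under $h(g,z)=(hg,z)$. The maps $\eta$, $\bar a$ and $c$ of Lemma \ref{dense} all lie over $G_0$. So that lemma and Proposition \ref{main} hold with the same proofs.

The functor $F$ preserves finite coproducts by Axiom 2, so $[\bG,\cC]\to\cC/G_0$ creates them, as well as finite limits. Let $g:p\to q$ act on $\bS\times G_0$ by $(s,p)\mapsto(s,q)$. Axioms 1--4 then follow as before. In the arguments for Axioms 5, 6 and 7 the auxiliary maps become
\[
FY\to X,\qquad \bS^W\to\bS^{FW},\qquad \bS^E\to\bS^{FZ},
\]
with exponentials taken over $G_0$. They are given by the same formulas: for $g:p\to q$, the elements $y$, $w$, $z$ lie over $p$, and the elements $u$, $v$ to which $g^{-1}$ is applied lie over $q$. They are therefore maps over $G_0$, and the axioms for $\cC/G_0$ apply to them just as the axioms for $\cC$ did in Section \ref{axioms}.
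\end{proof}

\end{document}
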